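\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{{\mathbb R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Tangent cones at arbitrary measures]
{On tangent cones in the Wasserstein space of an Alexandrov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $X$ is a complete Riemannian manifold, or more generally a
finite-dimensional Alexandrov space, and $\mu$ is any probability measure on
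$X$ with finite second moment, then we compute the tangent cone at $\mu$ of
the Wasserstein space $P_2(X)$. As a consequence, we characterize the measures
from which every optimal transport is given by a map. Both results fail in
infinite dimensions.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

The geodesics of the Wasserstein space $P_2(X)$ describe optimal transports
between probability measures on $X$. The tangent cone $T_\mu P_2(X)$ therefore
records the initial velocities with which mass can be optimally moved away
from a measure $\mu$. Our general references are \cite{Villani} for optimal
transport and \cite{BBI} for Alexandrov spaces.

If $M$ is a compact Riemannian manifold then $T_\mu P_2(M)$ is a Hilbert space
exactly when $\mu$ vanishes on DC hypersurfaces, meaning graphs of differences
of convex functions. This is due to Gigli \cite{Gigli}; see
\cite[Appendix A]{LV} for absolutely continuous $\mu$ and nonnegative
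curvature. Lott \cite{Lott} computed the tangent cone when $\mu$ is absolutely
continuous on a smooth submanifold $S \subset M$. It is the sum of a Hilbert
space of gradient fields on $S$ and an integral of the Wasserstein spaces of
the normal spaces. Aussedat \cite{Aussedat} then treated all measures on
$\R^n$, by decomposing them into pieces carried by DC submanifolds. For all
measures on a complete manifold, Lenze \cite{Lenze} identified the part of the
tangent cone that comes from two-sided geodesics. Over a compact Alexandrov
space, Ohta \cite{Ohta} proved that angles and tangent cones exist.

We compute the whole tangent cone, at every measure, in all of these settings.
By an {\em Alexandrov space} we mean a complete locally compact length space
$X$, of finite Hausdorff dimension $n \ge 1$, whose curvature is locally
bounded below. It can be noncompact and can have boundary. Any complete
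connected Riemannian manifold is an example.

The first task is to find a substitute for the tangent spaces of $S$.
If $f$ is a semiconcave function, let $L_x(f)$ be the set of $w \in T_xX$ that
have an opposite vector $-w$ and satisfy $d_xf(w) + d_xf(-w) = 0$. It is a
Euclidean factor of $T_xX$, on which $d_xf$ is linear. Given $\mu$, there is a
largest measurable field $L_x$ of Euclidean factors such that each semiconcave
$f$ satisfies $L_x \subset L_x(f)$ for $\mu$-almost all $x$
(Proposition \ref{bundle}). Write $T_xX = L_x \times N_x$, and let
$\nabla^T f(x) \in L_x$ represent the restriction of $d_xf$ to $L_x$.

\begin{theorem} \label{main}
If $X$ is an Alexandrov space and $\mu \in P_2(X)$ then
\begin{equation} \label{formula}
T_\mu P_2(X) = H \oplus \int_X P_2(N_x) \: d\mu(x),
\end{equation}
where
\begin{itemize}
\item $H \subset L^2(L, d\mu)$ is the closed linear span of the fields
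$\nabla^T f$, with $f$ semiconcave and constant outside a compact set,
\item $P_2(N_x)$ is the Wasserstein space of the cone $N_x$ and
\item the isometry sends a Wasserstein geodesic to the law of the initial
velocities of its particles.
\end{itemize}
\end{theorem}

As in \cite{Lott}, squares of distances are added in the sum and in the
integral. When $X$ is a Riemannian manifold, $L_x$ and $N_x$ are the tangent
and normal spaces of DC submanifolds that carry $\mu$, and $H$ can be defined
with smooth functions (Proposition \ref{riemannian}). Thus Theorem \ref{main}
contains Lott's theorem. For $X = \R^n$, the description of the velocities is
the one given by \cite{Aussedat} together with \cite{Gigli}. In general $N_x$
need not be a vector space.

Say that $f$ is {\em differentiable} at $x$ if $L_x(f) = T_xX$.

\begin{corollary} \label{maps}
For $\mu \in P_2(X)$, the following are equivalent.
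\begin{itemize}
\item[a.] $T_\mu P_2(X)$ is a Hilbert space.
\item[b.] For each $\mu' \in P_2(X)$, the optimal plan from $\mu$ to $\mu'$ is
unique and is induced by a map.
\item[c.] Each semiconcave function is differentiable $\mu$-almost everywhere.
\end{itemize}
If these hold then $\mu$ vanishes on every DC hypersurface of $X$.
\end{corollary}

DC hypersurfaces of $X$ are defined in Subsection \ref{submaps}. Sufficient
conditions for (b) were given by Bertrand \cite{Bertrand,Bertrand2} and by
Rajala and Schultz \cite{RS}. In particular, Bertrand showed that on a space
without boundary it suffices for $\mu$ to vanish on DC hypersurfaces. Whether
this is also necessary is recorded as an open question in
\cite[Section 1]{RS}. Corollary \ref{maps} says that it is.

The main point in the proof of Theorem \ref{main} is to produce optimal plans
that split mass in a prescribed way. On a manifold, one uses the exponential
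map and the fact that a small multiple of a semiconvex function is $c$-convex
\cite{Gigli,Lott}. On an Alexandrov space, there need not be a geodesic in a
given direction, and that argument is not available. We instead solve an
auxiliary transport problem in $\R^k$, where $k = \dim L_x$, and use its
potential on $X$. The velocities that this potential allows are confined to
certain product regions in the tangent cones. A volume count shows that they
nearly fill these regions.

Three of the ingredients have well known sources. Estimating a contact set by
volume is the Alexandrov--Bakelman--Pucci method; see \cite{Cabre} for
manifolds. Adding a fixed semiconcave function, to gain concavity in distance
coordinates, comes from Perelman's DC calculus \cite{Perelman}. The field
$L_x$ is an analog, for semiconcave functions, of the bundle that Alberti and
Marchese \cite{AM} associate to Lipschitz functions.

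In Section \ref{section2} we construct the splitting $T_xX = L_x \times N_x$
and describe it on manifolds. Section \ref{section3} has the proofs of
Theorem \ref{main} and Corollary \ref{maps}. It ends with a compact convex
subset of a Hilbert space for which both statements fail.

\section{Tangent spaces of a measure} \label{section2}

\subsection{Alexandrov spaces}

Geodesics will be minimizing and of constant speed. If $\gamma$ starts at $x$
then $\dot\gamma \in T_xX$ is its initial velocity. We write $\log_x z$ for the
initial velocity of any geodesic $[0,1] \to X$ from $x$ to $z$. The distance in
a cone is written $|v-w|$, and
$\langle v,w \rangle = \frac12(|v|^2 + |w|^2 - |v-w|^2)$. Put
$d_y = d(y,\cdot)$ and fix a basepoint $o \in X$. On each space, $\vol$ is the
Hausdorff measure of the dimension of that space.

A function $f$ has {\em semiconcavity constant} $\lambda$ on a set if
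$f(\gamma(s)) - \lambda |\dot\gamma|^2 s^2$ is concave in $s$ for all geodesics
$\gamma$ in the set. A function on an open set is {\em semiconcave} if, locally,
it is Lipschitz and has such a constant. We will use the following standard
facts \cite{AKP,BBI,BGP,Petrunin}.

\begin{itemize}
\item[(A1)] Geodesics do not branch. Given a bounded set $\Omega$, there are
$r_0, C > 0$ so that the following hold for $x \in \Omega$ and $r \le r_0$.
If $y \in B_r(x)$ then $d_y^2$ has semiconcavity constant $1 + Cr^2$ on
$B_r(x)$. If $\gamma, \sigma : [0,t] \to B_r(x)$ are geodesics from $x$ then
\[
d(\gamma(t), \sigma(t)) \le (1 + Cr^2) \, t \, |\dot\gamma - \dot\sigma|.
\]
The functions $d_y^2$, $y \in \Omega$, have a common semiconcavity constant on
$\Omega$.

\item[(A2)] $T_xX$ is an $n$-dimensional cone of nonnegative curvature. Fix $x$
and $R$, and consider all geodesics $\gamma, \sigma : [0,t] \to X$ from $x$ of
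speed at most $R$. As $t \to 0$, their velocities become dense in the $R$-ball
of $T_xX$, and $t^{-1} d(\gamma(t), \sigma(t)) - |\dot\gamma - \dot\sigma|$
tends uniformly to zero. Also $t^{-n} \vol B_t(x)$ tends to the volume
$\Theta(x) > 0$ of the unit ball in $T_xX$.

\item[(A3)] A semiconcave function $f$ has a differential
$d_xf : T_xX \to \R$, which is concave, positively homogeneous and Lipschitz.
In the setting of (A2), $t^{-1}(f(\gamma(t)) - f(x)) - d_xf(\dot\gamma)$ tends
uniformly to zero. If $f$ has semiconcavity constant $\lambda$ along a geodesic
from $x$ to $z$, and $w = \log_x z$ is its velocity, then
\[
f(z) - f(x) \le d_xf(w) + \lambda |w|^2.
\]
The differential of $\frac12 d_y^2$ at $x$ is $-\max \langle \log_x y, \cdot
\rangle$, where the maximum is over the geodesics from $x$ to $y$.

\item[(A4)] A finite-dimensional cone of nonnegative curvature splits as
$\R^l \times Y$, where $Y$ is such a cone and contains no line. The vectors
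that have an opposite are those of $\R^l$. The volume on a product
$\R^k \times N$ is the product measure. By the Bishop--Gromov inequality, any
ball in the cone has at least the volume of the ball of the same radius around
the vertex.
\end{itemize}

Fix a countable dense set $X_0 \subset X$. Let ${\mathcal D}$ be the countable
set of finite linear combinations of the functions $d_q^2$, $q \in X_0$, with
nonnegative rational coefficients.

\begin{lemma} \label{distance}
Given $v \in T_xX$ and $\eta > 0$, there is some $h \in {\mathcal D}$ with
$|d_xh(w) + \langle v,w \rangle| \le \eta |w|$ for all $w \in T_xX$.
\end{lemma}
\begin{proof}
By (A2), there are a small rational $t > 0$ and a point $q \in X_0$ so that
every geodesic $[0,t] \to X$ from $x$ to $q$ has velocity within $\eta$ of $v$.
Take $h = \frac{1}{2t} d_q^2$ and use (A3).
\end{proof}

Let $TX$ be the disjoint union of the tangent cones, with projection $\pi$.
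For each $q \in X_0$, choose a geodesic from $x$ to $q$ that is Borel in $x$.
The positive rational multiples of the resulting vectors $\log_x q$ form a
sequence of sections $s_j$, which is dense in each fiber. The map
$v \mapsto (\pi(v), (|v - s_j(\pi(v))|)_j)$ identifies $TX$ with a Borel subset
of $X \times \R^{\mathbb N}$. The maps $\gamma \mapsto \dot\gamma$, the
fiberwise distance and the differentials of semiconcave functions are then
Borel, as they are obtained from limits of difference quotients. The sets
that we define from these data will be analytic or coanalytic, and hence
measurable. We modify them on null sets as needed, and make measurable
selections by the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}.

\subsection{Tangential and normal directions}

Given a splitting $L \times N$ of a cone, with $L$ Euclidean, we write
$w = (w^T, w^N)$.

\begin{lemma} \label{cone}
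Let $T$ be a finite-dimensional cone of nonnegative curvature. Let
$G : T \to \R$ be concave, positively homogeneous and Lipschitz. Let $L$ be the
set of vectors $a$ that have an opposite and satisfy $G(a) + G(-a) = 0$. \\
a. There are a splitting $T = L \times N$, with $L$ Euclidean, and a vector
$b \in L$ so that $G(w) = \langle b, w^T \rangle + G(w^N)$. \\
b. Consider the convex cone of functions generated by $G$ and the functions
$-\langle v, \cdot \rangle$, $v \in T$. Its closure, for uniform convergence on
the unit ball, contains a function that is bounded above by $-|w^N|$.
\end{lemma}
\begin{proof}
Write $T = \R^l \times Y$ as in (A4). If $a \in \R^l$ and $w \in T$ then the
translate $w + a$ is the midpoint of $2w$ and $2a$, so
$G(w+a) \ge G(w) + G(a)$. If $a \in L$ then the same inequality for $w+a$ and
$-a$ shows that equality holds. This gives (a).

Let $L'$ be the orthogonal complement of $L$ in $\R^l$. The restriction of $G$
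to $L'$ is the minimum of a compact convex set of linear functions. This set
has positive width in every direction, so it has an interior point. That is,
there are $b' \in L'$ and $c_0 > 0$ with
$G(a') \le \langle b', a' \rangle - c_0 |a'|$ on $L'$. For
$w = (a, a', y) \in L \times L' \times Y$, we get
\begin{equation} \label{cone1}
G(w) - \langle b + b', w \rangle \le - c_0 |a'| + \Lip(G) \, |y|.
\end{equation}
If $Y$ is a point then we are done. Otherwise, let $\Sigma$ be the unit sphere
of $Y$ with the angle metric. It has diameter less than $\pi$. Let $J(w)$ be the
average of $\langle v, w \rangle$ over $v \in \Sigma$. It only depends on $y$.
We claim that $J > 0$ on $\Sigma$. This is clear if $\Sigma$ is a point. If
$\Sigma$ has dimension $m \ge 1$, and $y \in \Sigma$, then
\[
J(y) = -1 + \int_0^\pi \frac{\vol B_r(y)}{\vol \Sigma} \, \sin r \: dr.
\]
The corresponding expression for the round sphere $S^m$ vanishes. By the
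Bishop--Gromov inequality, the volume ratio for $\Sigma$ is at least that for
$S^m$. It is strictly larger for $r$ slightly less than $\pi$. This proves the
claim. By compactness, $J(w) \ge c_1 |y|$ for some $c_1 > 0$. Subtracting a
large multiple of $J$ from (\ref{cone1}) and rescaling gives (b).
\end{proof}

From now on, fix $\mu \in P_2(X)$. Null sets and sets of positive measure
refer to $\mu$.

\begin{proposition} \label{bundle}
There is a semiconcave function $F$ on $X$ so that for each semiconcave
function $f$ on an open set $U$, we have $L_x(F) \subset L_x(f)$ for almost all
$x \in U$.
\end{proposition}
\begin{proof}
Concavity gives $d_xf(w) + d_xf(-w) \le 0$, so
$L_x(f+g) = L_x(f) \cap L_x(g)$. Let $f_j$ be a minimizing sequence for
$\int_X \dim L_x(f) \, d\mu(x)$, among semiconcave functions on $X$. Choose
$a_j > 0$ so that on $B_j(o)$, the supremum norm, the Lipschitz constant and the
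semiconcavity constant of $a_jf_j$ are at most $2^{-j}$. Put
$F = \sum_j a_j f_j$. As $F - a_jf_j$ is semiconcave, we have
$L_x(F) \subset L_x(f_j)$, so $F$ is a minimizer. Comparing $F$ with $F + f$
proves the proposition when $U = X$.

In general, given $x_0 \in U$, take a small ball around $x_0$ and a large
number $A$. Then $\min(f + A d_{x_0}^2, f(x_0) + 1)$ extends from the ball, by a
constant, to a semiconcave function on $X$. It equals $f + A d_{x_0}^2$ near
$x_0$. Hence the conclusion holds near $x_0$, and we can cover $U$ by countably
many such neighborhoods.
\end{proof}

Put $L_x = L_x(F)$ and write $T_xX = L_x \times N_x$. Up to a null set, this
does not depend on the choice of $F$. If $f$ is a difference of semiconcave
functions then Lemma \ref{cone}.a shows that for almost all $x$,
\begin{equation} \label{split}
d_xf(w) = \langle \nabla^T f(x), w^T \rangle + d_xf(w^N).
\end{equation}

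The next lemma gives functions that are nearly constant in the tangential
directions and decrease steeply in all of the normal directions.

\begin{lemma} \label{ridge}
Let $h$ be semiconcave on $X$, let $A, \eta > 0$ and let $B$ have positive
measure. There are a semiconcave function $g$ on $X$, with $g - h$ semiconcave,
and a subset $B' \subset B$ of positive measure, so that
\begin{equation} \label{ridge1}
d_xg(w) \le \eta |w| - A |w^N|
\quad \text{for all } x \in B', \ w \in T_xX.
\end{equation}
\end{lemma}
\begin{proof}
For almost all $x$, equation (\ref{split}) gives
\[
d_xh(w) - \langle \nabla^T h(x), w \rangle \le \Lip(d_xh) \, |w^N|.
\]
Apply Lemma \ref{cone}.b to $d_xF$, and then Lemma \ref{distance}. We find a
rational $a \ge 0$ and some $h' \in {\mathcal D}$ so that $g = h + aF + h'$
satisfies the inequality in (\ref{ridge1}) at $x$. There are countably many
pairs $(a,h')$, so one of them works on a subset of $B$ of positive measure.
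\end{proof}

\subsection{Riemannian manifolds}

Let $M$ be a complete connected Riemannian manifold. A $k$-dimensional
{\em DC submanifold} is a set which, in some smooth chart, is an open part of
the graph of a map $\R^k \to \R^{n-k}$ whose components are differences of
convex functions. For $M = \R^n$, the decomposition in the next proposition is
that of \cite{Aussedat}, where it is also derived from Zaj\'{\i}\v{c}ek's
theorem.

\begin{proposition} \label{riemannian}
Suppose that $X = M$. Let $\mu^k$ be the restriction of $\mu$ to
$\{x : \dim L_x = k\}$. \\
a. The measure $\mu^k$ is carried by countably many $k$-dimensional DC
submanifolds, and vanishes on those of lower dimension. If $S$ is a
$k$-dimensional DC submanifold then $L_x = T_xS$ for $\mu^k$-almost all
$x \in S$. \\
b. $H$ is the closure of $\{\nabla^T f : f \in C_c^\infty(M)\}$.
\end{proposition}
\begin{proof}
Locally, in a chart, the semiconcave functions are those of the form smooth
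minus convex. For a convex function on $\R^n$ and $k < n$, the set where the
subdifferential has dimension at least $n-k$ is covered by countably many
$k$-dimensional DC submanifolds \cite{Zajicek}. Applying this to $F$ gives the
first assertion.

Suppose that $S$ is given by $x'' = a(x') - b(x')$, where $x' \in \R^k$ and the
components $a_i, b_i$ are convex. Put
$\beta = \sum_i \max(x_i'' + b_i(x'), a_i(x'))$, a convex function. At $x \in S$,
the space $L_x(-\beta)$ consists of the vectors $(w',w'')$ such that each $a_i$
and $b_i$ has a two-sided derivative along $w'$, and $w'' = d(a-b)(w')$. It has
dimension at most $k$, and equals $T_xS$ when it has dimension $k$. Since
$L_x \subset L_x(-\beta)$ almost everywhere, the rest of (a) follows.

For (b), a partition of unity reduces us to approximating $\nabla^T f$ when $f$
is semiconcave and compactly supported in a chart. Let $f_\epsilon$ be a
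mollification. The differentials $d_xf_\epsilon$ are uniformly bounded, and
their limit points lie in the superdifferential of $f$ at $x$. All elements of
the superdifferential agree on $L_x(f)$. Hence $\nabla^T f_\epsilon \to
\nabla^T f$ almost everywhere and in $L^2$.
\end{proof}

\begin{example}
Suppose that $\mu$ is absolutely continuous on a smooth $k$-dimensional
submanifold $S$. Then $\mu$ vanishes on DC submanifolds of lower dimension, so
$\mu = \mu^k$. Thus $L_x = T_xS$ and $N_x$ is the normal space of $S$. In this
case (\ref{formula}) is \cite[Theorem 1.1]{Lott}.
\end{example}

\section{Tangent cones} \label{section3}

\subsection{Optimal transport from a compact set}

In this subsection and the next, $f = f_1 - f_2$ is a difference of semiconcave
functions on $X$. We assume that $f$ is $R$-Lipschitz, with $R \ge 1$. Put
\begin{equation}
Z_x = \{ v \in T_xX \: : \: v^T = \nabla^T f(x), \ |v| \le R \}.
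\end{equation}
We want a single potential that approximately allows all of the velocities in
$Z_x$.

\begin{proposition} \label{local}
Let $\epsilon \in (0,1)$ and let $B$ have positive measure. There are a compact
set $E \subset B$ of positive measure, a number $t > 0$ and a function
$\phi : E \to \R$ with the following properties. \\
a. $\phi - f$ is $\epsilon$-Lipschitz. \\
b. For each $x \in E$ and $v \in Z_x$, there is a geodesic
$\gamma : [0,t] \to X$ from $x$, with $|\dot\gamma - v| \le \epsilon$, such that
$x$ minimizes $\phi + \frac{1}{2t} d^2_{\gamma(t)}$ on $E$. \\
c. The dimension of $L_x$ is a constant $k$ on $E$, and $E$ is bi-Lipschitz to a
subset of $\R^k$.
\end{proposition}
\begin{proof}
Put $\delta = \epsilon/(10\sqrt{n})$. Let $\eta \in (0,\delta)$ be small,
depending only on $n$, $R$ and $\delta$. We write $O(\eta)$ for a quantity
bounded by $C(n,R)\eta$.

{\it Step 1 : Coordinates.}
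Start with a bounded set $K \subset B$ of positive measure. We will shrink $K$
finitely many times, keeping its measure positive. Each time, we use the fact
that a countable cover of $K$ has a member of positive measure. We also discard
the null sets on which (\ref{split}) fails for the functions that appear.

We can assume that $\dim L_x = k$ on $K$. Identify $L_x$ with $\R^k$ by a
measurable orthonormal frame. We can assume that there are $p_0 \in \R^k$ and
$\theta > 0$, with $|p_0| \le R$, so that on $K$,
\begin{equation} \label{constants}
|\nabla^T f(x) - p_0| \le \eta, \qquad
\theta \le \Theta(x) \le (1+\eta) \theta.
\end{equation}
By Lemma \ref{distance}, we can assume that there is a map
$u = (u_1, \ldots, u_k)$, with $u_i \in {\mathcal D}$, so that on $K$,
\begin{equation} \label{du}
|d_xu(w) - w^T| \le \eta |w|.
\end{equation}
Apply Lemma \ref{ridge} with $h = f_2 + 5R \sum_i u_i$ and $A = 6R$. We obtain
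$g$, and can assume that (\ref{ridge1}) holds on $K$. In particular,
$|\nabla^T g| \le \eta$ there. For $p \in \R^k$, put
\[
G_p = f + g + p \cdot u = f_1 + (g - h) + \sum_i (5R + p_i) u_i.
\]
There is a common semiconcavity constant $\lambda \ge 1$, on the
$1$-neighborhood of $K$, for $g$, the $u_i$ and the $G_p$ with $|p| \le 5R$.

For $x \in K$ and $a \in \R^k$, let $p_x(a)$ be the solution $p$ of
$\nabla^T G_p(x) = a$. By (\ref{constants}) and (\ref{du}), $p_x$ is a
well-defined affine map, whose linear part is within $O(\eta)$ of the identity,
and $p_x(p_0) = O(\eta)$. If $|a| \le 3R$ then $|p_x(a)| \le 5R$. If
$|p| \le 5R$ and $w \in N_x$ then
\[
d_xG_p(w) \le (R + \eta - 6R + 5R\eta)|w| \le -3R|w|.
\]
Hence for $|a| \le 3R$, $p = p_x(a)$, $d(x,z) < 1$ and $w = \log_x z$, we have
\begin{equation} \label{support}
G_p(z) - G_p(x) \le \langle a, w^T \rangle - 3R |w^N| + \lambda |w|^2.
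\end{equation}

Next, we choose $t$. By (A1)--(A3), after shrinking $K$, there is some $t > 0$
so that the following hold for all $x \in K$ and all geodesics
$\gamma, \sigma : [0,t] \to X$ from $x$ of speed at most $3R$:
\begin{gather}
\left| t^{-1} d(\gamma(t), \sigma(t)) - |\dot\gamma - \dot\sigma| \right|
\le \eta, \label{scale1} \\
\left| t^{-1} (u(\gamma(t)) - u(x)) - \dot\gamma^T \right| \le 4R\eta,
\label{scale2} \\
\vol B_{(3R - \eta)t}(x) \ge (1 - \eta) \, \theta \, (3R - \eta)^n t^n.
\label{scale3}
\end{gather}
We also require that each $v \in T_xX$ with $|v| \le R$ is within $\eta$ of
such a velocity $\dot\gamma$, and that (A1) applies on $B_{4Rt}(x)$ with
$1 + Cr^2 \le 1 + \eta$.

Put $\Lambda = 100R^2(\lambda + t^{-1})$. Finally, shrink $K$ to a compact set
of small diameter and subtract a constant from $u$, so that
\begin{equation} \label{small}
\diam K \le \min(\eta t, \eta/\lambda), \qquad
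2\Lambda |u| \le \eta \ \text{ on } K.
\end{equation}

Let $x, z \in K$ and $w = \log_x z$. From (A3), we have
$g(z) - g(x) \le 2\eta|w|$ and $u_i(z) - u_i(x) \le 2|w|$. By symmetry, $g$ is
$2\eta$-Lipschitz on $K$ and $u$ is $2\sqrt{n}$-Lipschitz on $K$. In
(\ref{support}), choose $a$ with $|a| \le 1$ and
$\langle a, w^T \rangle = -|w^T|$. This gives some $p$, with $|p| \le 5R$, for
which $G_p(z) - G_p(x) \le -\frac12 d(x,z)$. Similarly, there is some $p'$ with
$G_{p'}(x) - G_{p'}(z) \le -\frac12 d(x,z)$. Adding the two inequalities gives
$(p - p') \cdot (u(z) - u(x)) \le -d(x,z)$, so
\begin{equation} \label{bilip}
d(x,z) \le 10R \, |u(z) - u(x)|.
\end{equation}
Thus (c) holds for any subset of $K$. If $k = 0$ then $K$ is a point, and the
proposition follows from the choice of $t$. Assume that $k \ge 1$.

{\it Step 2 : A Euclidean transport problem.}
Let $m = \sum_i m_i \delta_{x_i}$ be a finitely supported probability measure on
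$K$, with distinct $x_i$ and positive $m_i$. Let $D \subset \R^k$ be the closed
$\delta$-ball around the origin. The points $u(x_i)$ are distinct, by
(\ref{bilip}). Apply Brenier's theorem \cite{Brenier} to the transport from the
normalized Lebesgue measure on $D$ to $u_*m$. It gives numbers $\Phi_i$ so that
the cells
\[
W_i = \{ p \in \R^k \: : \: \Phi_j - \Phi_i \ge p \cdot (u(x_j) - u(x_i))
\text{ for all } j \}
\]
satisfy $\vol(W_i \cap D) = m_i \vol(D)$. Distinct cells meet in sets of volume
zero. As each cell meets $D$, there is a $\delta$-Lipschitz function $\Phi$ on
$\R^k$ with $\Phi(u(x_i)) = \Phi_i$. After adding a constant, $\Phi(0) = 0$.
Define $\phi_m : K \to \R$ by
\begin{equation}
\phi_m = f + g + \Phi \circ u - \Lambda |u|^2.
\end{equation}
The Lipschitz constant of $\phi_m - f$ is at most
$2\eta + 2\sqrt{n}(\delta + \eta) \le \epsilon$.

Let $U_i \subset T_{x_i}X$ be the set of velocities of the geodesics
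$\gamma : [0,t] \to X$ from $x_i$, of speed at most $3R$, for which $x_i$
minimizes $\phi_m + \frac{1}{2t} d^2_{\gamma(t)}$ on the support of $m$. Put
$P_i(a) = p_{x_i}(a) + 2\Lambda u(x_i)$ and
\[
V_i = \{ v \in T_{x_i}X \: : \: |v| \le 3R, \ P_i(v^T) \in W_i \}.
\]
The linear part of $P_i$ is within $O(\eta)$ of the identity, and
$P_i(p_0) = O(\eta)$.

We claim that $U_i \subset V_i$. Let $v = \dot\gamma \in U_i$. Put $x = x_i$,
$z = x_j$, $y = \gamma(t)$, $w = \log_x z$ and $p = p_x(v^T)$. Using in turn the
minimizing property, (A1) and (A3), inequality (\ref{support}) and inequality
(\ref{bilip}), we find
\begin{align*}
\phi_m(z) - \phi_m(x)
& \ge \tfrac{1}{2t} \left( d^2(x,y) - d^2(z,y) \right) \\
& \ge \langle v, w \rangle - t^{-1} |w|^2 \\
& \ge G_p(z) - G_p(x) - (\lambda + t^{-1}) |w|^2 \\
& \ge G_p(z) - G_p(x) - \Lambda |u(z) - u(x)|^2.
\end{align*}
The terms involving $f$ and $g$ cancel. What remains is
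\[
\Phi_j - \Phi_i \ge (p + 2\Lambda u(x)) \cdot (u(z) - u(x)),
\]
which proves the claim.

{\it Step 3 : Volumes.}
We show that the sets $U_i$ nearly fill the sets $V_i$. Fix $x_0 \in K$. Given
$y \in B_{(3R-\eta)t}(x_0)$, let $x_i$ minimize $\phi_m + \frac{1}{2t} d_y^2$ on
the support of $m$. By (\ref{small}), $d(x_i,y) \le 3Rt$. Hence $y = \gamma(t)$
for a geodesic with $\dot\gamma \in U_i$. By (A1), the map
$\dot\gamma \mapsto \gamma(t)$ is $(1+\eta)t$-Lipschitz on $U_i$. Then
(\ref{scale3}) gives
\begin{equation} \label{lower}
\sum_i \vol(U_i) \ge (1 - O(\eta)) \, \theta \, (3R)^n.
\end{equation}

Let $\rho_r(p)$ equal $(r^2 - |p|^2)^{(n-k)/2}$ on the $r$-ball of $\R^k$, and
vanish elsewhere. Put $\beta = \theta / \int \rho_1$. By (A4) and
(\ref{constants}), the volume of the unit ball in $N_{x_i}$ lies between $\beta$
and $(1+\eta)\beta$. There is a number $R' = 3R + O(\eta)$, independent of $i$,
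so that each $v \in V_i$ satisfies
$|P_i(v^T) + p_0|^2 + |v^N|^2 \le (R')^2$. Changing variables by $P_i$, we get
\[
\vol(V_i) \le (1 + O(\eta)) \, \beta \int_{W_i} \rho_{R'}(p + p_0) \: dp.
\]
Since the cells are essentially disjoint,
\begin{equation} \label{upper}
\sum_i \vol(V_i) \le (1 + O(\eta)) \, \theta \, (3R)^n.
\end{equation}

For $b \in N_{x_i}$ with $|b| \le 2R$, put
\[
V_i(b) = \{ v \in T_{x_i}X \: : \: P_i(v^T) \in W_i \cap D, \
|v^N - b| \le \delta \}.
\]
Its elements satisfy $|v^T - p_0| \le \delta + O(\eta)$. As
$\delta \le \frac{1}{10}$, they have norm at most $3R$, so
$V_i(b) \subset V_i$. By (A4), there is some $c = c(n) > 0$ with
\[
\vol(V_i(b)) \ge \tfrac12 \, m_i \vol(D) \, \beta \, \delta^{n-k}
\ge c \, m_i \, \theta \, \delta^n.
\]
Call $x_i$ {\em good} if $U_i$ meets all of the sets $V_i(b)$. If $x_i$ is not
good then $\vol(V_i) - \vol(U_i) \ge c \, m_i \theta \delta^n$. From
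(\ref{lower}) and (\ref{upper}), the points that are not good have total
$m$-mass at most $\delta^{-n} O(\eta)$. For small $\eta$, the good points
therefore have $m$-mass at least $\frac12$.

{\it Step 4 : Passing to the limit.}
Take a sequence of finitely supported probability measures $m^j$ on $K$ that
converges weakly to the normalized restriction of $\mu$ to $K$. Let $E_j$ be the
set of good points for $m^j$. After passing to a subsequence, $\phi_{m^j}$
converges uniformly to a function $\phi$, and $E_j$ converges in the Hausdorff
metric to a compact set $E \subset K$. Then $\mu(E) \ge \frac12 \mu(K)$ and (a)
holds.

Let $x \in E$ and $v \in Z_x$. Choose a geodesic $\sigma : [0,t] \to X$ from $x$
with $|\dot\sigma - v| \le \eta$. Take $z_j \in E_j$ converging to $x$, and let
$\sigma_j : [0,t] \to X$ be a geodesic from $z_j$ to $\sigma(t)$. Its speed is at
most $2R$. Applying (\ref{scale2}) to $\sigma$ and to $\sigma_j$ shows that for
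large $j$,
\[
\dot\sigma_j^T = \dot\sigma^T + O(\eta) = p_0 + O(\eta).
\]
Use the goodness of $z_j$, with $b = \dot\sigma_j^N$. We obtain a geodesic
$\gamma_j : [0,t] \to X$ from $z_j$, of speed at most $3R$, with
$|\dot\gamma_j - \dot\sigma_j| \le 2\delta + O(\eta)$, such that $z_j$ minimizes
$\phi_{m^j} + \frac{1}{2t} d^2_{\gamma_j(t)}$ on $E_j$. By (\ref{scale1}),
$d(\gamma_j(t), \sigma(t)) \le 3\delta t$.

A subsequence of the $\gamma_j$ converges to a geodesic $\gamma$ from $x$, of
speed at most $3R$. Then $x$ minimizes $\phi + \frac{1}{2t} d^2_{\gamma(t)}$ on
$E$. Applying (\ref{scale1}) at $x$ gives
$|\dot\gamma - v| \le 3\delta + 2\eta \le \epsilon$. This proves (b).
\end{proof}

\subsection{Optimal transport from a measure}

We now assemble the local potentials. It matters that the Lipschitz constant
in the next statement does not depend on $\epsilon$.

\begin{proposition} \label{global}
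Given $\epsilon \in (0,\frac12)$, there are a compact set $K$ with
$\mu(K) \ge 1 - 2\epsilon$, a number $t > 0$ and a $6R$-Lipschitz function
$\psi : X \to \R$ with the following property. For each $x \in K$ and
$v \in Z_x$, there is a geodesic $\gamma : [0,t] \to X$ from $x$, with
$|\dot\gamma - v| \le \epsilon$, such that $\gamma(t)$ minimizes
$\frac{1}{2t} d_x^2 - \psi$ on $X$.
\end{proposition}
\begin{proof}
A maximal disjoint family of sets $E$, as in Proposition \ref{local}, is
countable and has full measure. Take finitely many of them, $E_a$, with total
measure at least $1 - \epsilon$. Let $t_a$ and $\phi_a$ be their data. Let
$\rho > 0$ be a lower bound for the distances between the sets $E_a$. Choose
$t < \min_a t_a$ with $8Rt < \rho$. For a geodesic $\gamma$ on $[0,t_a]$, we have
\[
\frac{d^2(z, \gamma(t_a))}{t_a} \le \frac{d^2(z, \gamma(t))}{t} +
\frac{d^2(\gamma(t), \gamma(t_a))}{t_a - t},
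\]
with equality when $z = \gamma(0)$. Hence Proposition \ref{local}.b remains true
with $t_a$ replaced by $t$.

Define $\chi$ on $\bigcup_a E_a$ by $\chi = \phi_a - f$ on $E_a$. For
$c \in \R$, let $K$ be the compact set on which the fractional part of
$(\chi - c)/\rho$ is at most $1 - \epsilon$. By averaging over $c$, we can
arrange that $\mu(K) \ge 1 - 2\epsilon$. Divide $K$ into pieces, according to the
index $a$ and the integer part of $(\chi - c)/\rho$. Since $\chi$ is
$\epsilon$-Lipschitz on each $E_a$, distinct pieces are at distance at least
$\rho$. Let $\widetilde\chi : K \to [0,\rho]$ be $\rho$ times the fractional
part. It is $1$-Lipschitz. Thus $\phi = f + \widetilde\chi$ is $2R$-Lipschitz on
$K$. On each piece, it differs from $\phi_a$ by a constant.

Let $\ell(s)$ equal $s^2/2t$ for $0 \le s \le 6Rt$, and $6Rs - 18R^2t$ for
$s \ge 6Rt$. Then $\ell$ is $6R$-Lipschitz and $\ell(s) \le s^2/2t$. Put
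\[
\psi(y) = \min_{z \in K} \left( \phi(z) + \ell(d(z,y)) \right).
\]
Given $x \in K$ and $v \in Z_x$, take $\gamma$ from Proposition \ref{local}.b
and put $y = \gamma(t)$. Then $d(x,y) \le 2Rt$. We claim that
\begin{equation} \label{contact}
\psi(y) = \phi(x) + \tfrac{1}{2t} d^2(x,y).
\end{equation}
Let $z \in K$ and put $s = d(z,y)$. If $s \le 6Rt$ then $z$ is in the same piece
as $x$, so $\phi(z) + \ell(s)$ is at least the right-hand side of
(\ref{contact}). If $s \ge 6Rt$ then the same is true, because
\[
\phi(z) + \ell(s) \ge \phi(x) - 2R(s + 2Rt) + 6Rs - 18R^2t \ge
\phi(x) + 2R^2t.
\]
This proves the claim. As $\psi \le \phi(x) + \frac{1}{2t} d_x^2$ everywhere,
the proposition follows.
\end{proof}

\subsection{Tangent cones}

Consider the geodesics $\{\mu_t\}_{t \in [0,\tau]}$ in $P_2(X)$ that start at
$\mu$, with the pseudometric $\limsup_{t \to 0} t^{-1} W_2(\mu_t, \mu'_t)$. The
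tangent cone $T_\mu P_2(X)$ is the completion of the associated metric space.
We will see that the limit exists and obeys the law of cosines. Hence this is
the cone over the space of directions that is used in \cite{Lott,LV,Ohta}.

Let $e_t$ denote evaluation at time $t$. Each such geodesic has the form
$\mu_t = (e_t)_*\Pi$, where $\Pi$ is a probability measure on the geodesics
$[0,\tau] \to X$ and each $(e_0,e_t)_*\Pi$ is an optimal plan. Conversely, $\Pi$
defines a geodesic if $(e_0,e_\tau)_*\Pi$ is optimal
\cite[Corollary 7.22]{Villani}. Let $\nu_\Pi$ be the law of $\dot\gamma$ under
$\Pi$, and let $\Dir_\mu$ be the set of these measures.

Following \cite{Gigli}, let $P_2(TX)_\mu$ be the set of probability measures
$\nu$ on $TX$ with $\pi_*\nu = \mu$ and
$\|\nu\|^2 = \int |v|^2 \, d\nu < \infty$. In terms of disintegrations, put
\begin{equation}
W_\mu^2(\nu, \nu') = \int_X W_2^2(\nu_x, \nu'_x) \: d\mu(x).
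\end{equation}
This is a complete metric, and it is a cone metric for the fiberwise
rescalings. Equivalently, $W_\mu^2(\nu,\nu')$ is the infimum of
$\int |v - v'|^2$ over the couplings that are concentrated on pairs with
$\pi(v) = \pi(v')$.

For compact manifolds, the next result is \cite[Theorem 5.5]{Gigli}. For a
related first variation formula, see \cite{GO}.

\begin{proposition} \label{isometry}
If $\mu_t = (e_t)_*\Pi$ and $\mu'_t = (e_t)_*\Pi'$ are geodesics from $\mu$, as
above, then
\[
\lim_{t \to 0} t^{-1} W_2(\mu_t, \mu'_t) = W_\mu(\nu_\Pi, \nu_{\Pi'}).
\]
\end{proposition}
\begin{proof}
A fiberwise coupling of $\nu_\Pi$ and $\nu_{\Pi'}$ lifts to a coupling of $\Pi$
and $\Pi'$. By dominated convergence, the upper limit is at most
$W_\mu(\nu_\Pi, \nu_{\Pi'})$.

For the other direction, write $\gamma_t = \gamma(t)$. Let $\alpha_t$ be a
coupling of $\Pi$ and $\Pi'$ with
$\int d^2(\gamma_t, \sigma_t) \, d\alpha_t(\gamma,\sigma) =
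W_2^2(\mu_t, \mu'_t)$. Take $s < 1$ small and $t < s^2$. Put $a = |\dot\gamma|$,
$b = |\dot\sigma|$, $\Delta = t^{-1} d(\gamma_t, \sigma_t)$ and
\[
I = \frac{d^2(\gamma_t, \sigma_0) - a^2t^2}{t^2}, \qquad
J = \frac{d^2(\gamma_0, \sigma_s) - b^2s^2}{st}.
\]
The integrals $\int \Delta^2 \, d\alpha_t$ are bounded in $t$. The pair
$(\sigma_0, \gamma_t)$ couples $\mu$ with $\mu_t$, and the pair
$(\gamma_0, \sigma_s)$ couples $\mu$ with $\mu'_s$. By the optimality of $\Pi$
and $\Pi'$,
\begin{equation} \label{IJ}
\int I \: d\alpha_t \ge 0, \qquad \int J \: d\alpha_t \ge 0.
\end{equation}
We will bound from below the quantity
\[
{\mathcal E} = \Delta^2 - I - J - s^{-2} d^2(\gamma_s, \sigma_s).
\]

Given $A \ge 1$, let $\Omega_A$ be the set of pairs for which $a$, $b$, $\Delta$
and $d(o, \gamma_0)$ are at most $A$. We claim that if $s$ is small, depending
on $A$, then
\begin{equation} \label{inside}
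{\mathcal E} \ge - C_A (\sqrt{t} + s^2) \quad \text{on } \Omega_A.
\end{equation}
In proving this, implicit constants can depend on $A$. Put $r = \sqrt{t}$ and
$h(\tau) = d^2(\gamma_t, \sigma_\tau) - b^2\tau^2$. By (A1), $h$ has
semiconcavity constant $O(r^2)$ on $[0,r]$. Since $h(0) = O(t^2)$,
\[
h(t) - h(0) \ge \frac{t}{r} \, h(r) - O(t^{5/2}).
\]
The function $\xi(\tau) = d(\gamma_t, \sigma_\tau) - b\tau$ is nonincreasing and
is $O(t)$. Also $h(\tau) = 2b\tau \xi(\tau) + \xi(\tau)^2$. Hence
$h(r)/r \ge 2b \xi(s) = h(s)/s - O(t^2/s)$. After dividing by $t^2$, we obtain
\begin{equation} \label{first}
\Delta^2 - I - a^2 - b^2 \ge \frac{h(s)}{st} - O(\sqrt{t}).
\end{equation}
Next, $\bar h(\tau) = d^2(\gamma_\tau, \sigma_s) - a^2\tau^2$ has semiconcavity
constant $O(s^2)$ on $[0,s]$, so
\[
\bar h(t) \ge \bar h(0) + \frac{t}{s} \left( \bar h(s) - \bar h(0) \right)
- O(ts^3).
\]
We have $h(s) \ge \bar h(t) - b^2s^2$ and $\bar h(0) = b^2s^2 + stJ$, with
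$J = O(1)$. Thus
\begin{equation} \label{second}
\frac{h(s)}{st} \ge J + s^{-2} d^2(\gamma_s, \sigma_s) - a^2 - b^2 -
O(t/s + s^2).
\end{equation}
Together, (\ref{first}) and (\ref{second}) give (\ref{inside}).

For an arbitrary pair, the triangle inequality gives $I \le (\Delta + b)^2$,
\[
J \le 2b(a + \Delta) + \tfrac{t}{s}(a + \Delta)^2 \quad \text{and} \quad
s^{-1} d(\gamma_s, \sigma_s) \le a + b + \tfrac{t}{s} \Delta.
\]
It follows that
\begin{equation} \label{outside}
{\mathcal E} \ge - 6(a+b)(a + b + \Delta) - 3 \, \tfrac{t}{s} (a + \Delta)^2.
\end{equation}
As $A \to \infty$, the $\alpha_t$-measure of the complement of $\Omega_A$ tends
to zero, uniformly in $t$. The laws of $a$ and $b$ do not depend on $t$ and have
finite second moments. By the Cauchy--Schwarz inequality, the integral of
$6(a+b)(a+b+\Delta)$ over this complement is bounded by a number $\omega(A)$ that
is independent of $t$ and tends to zero as $A \to \infty$.

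Choose $t_j \to 0$ that realizes the lower limit of
$t^{-1} W_2(\mu_t, \mu'_t)$. By tightness, we can assume that $\alpha_{t_j}$
converges weakly to a coupling $\alpha$. It is concentrated on
$\{\gamma_0 = \sigma_0\}$, since
$d(\gamma_0,\sigma_0) \le t(a + b + \Delta)$. From (\ref{IJ}), (\ref{inside})
and (\ref{outside}),
\[
\lim_{j \to \infty} \int \Delta^2 \: d\alpha_{t_j} \ge
\int s^{-2} d^2(\gamma_s, \sigma_s) \: d\alpha - C_A s^2 - \omega(A).
\]
Let $s \to 0$, using Fatou's lemma, and then let $A \to \infty$. The left-hand
side is at least $\int |\dot\gamma - \dot\sigma|^2 \, d\alpha \ge
W_\mu^2(\nu_\Pi, \nu_{\Pi'})$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main} : }
By Proposition \ref{isometry}, $T_\mu P_2(X)$ is the closure of $\Dir_\mu$ in
$P_2(TX)_\mu$. Let ${\mathcal T}$ be the set of $\nu \in P_2(TX)_\mu$ for which
there is some $\zeta \in H$ with $v^T = \zeta(\pi(v))$ for $\nu$-almost all $v$.
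Then $\nu_x = \delta_{\zeta(x)} \otimes \nu_x^N$, with $\nu_x^N \in P_2(N_x)$
unconstrained, and
\[
W_\mu^2(\nu, \nu') = \int_X |\zeta - \zeta'|^2 \: d\mu +
\int_X W_2^2(\nu_x^N, \nu_x^{\prime N}) \: d\mu(x).
\]
Thus ${\mathcal T}$ is the right-hand side of (\ref{formula}). It is complete.
We must show that $\Dir_\mu$ is a dense subset of ${\mathcal T}$.

Let $\Pi$ define a geodesic from $\mu$. After rescaling, we can assume that the
time interval is $[0,1]$. By \cite[Theorem 5.10]{Villani}, there is a function
$\psi : X \to \R \cup \{-\infty\}$ so that for $\Pi$-almost all $\gamma$, the
function $\frac12 d^2_{\gamma(0)} - \psi$ has a finite minimum at $\gamma(1)$. In
particular, $\psi$ is bounded above on bounded sets. For large $r$, put
\[
\varphi_r(x) = \inf_{y \in B_r(o)} \left( \tfrac12 d^2(x,y) - \psi(y) \right).
\]
This function is semiconcave, tends to infinity at infinity and satisfies
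$|\nabla^T \varphi_r(x)| \le d(o,x) + r$. Approximating it by
$\min(\varphi_r, j)$, with $j \to \infty$, shows that
$\nabla^T \varphi_r \in H$.

If $\gamma(1) \in B_r(o)$ then $\frac12 d^2_{\gamma(1)} - \psi(\gamma(1))$
touches $\varphi_r$ from above at $x = \gamma(0)$. Hence
$d_x\varphi_r \le -\langle \dot\gamma, \cdot \rangle$. Restricting to $L_x$ gives
$\nabla^T \varphi_r(x) = -\dot\gamma^T$. If $\gamma(1) \notin B_r(o)$ then
$|\nabla^T \varphi_r(x)| \le d(o,\gamma(0)) + d(o,\gamma(1))$. By dominated
convergence, $-\nabla^T \varphi_r(\gamma(0))$ converges to $\dot\gamma^T$ in
$L^2(\Pi)$. Therefore $\nu_\Pi \in {\mathcal T}$.

A dense subset of ${\mathcal T}$ consists of the measures $\nu$ with bounded
normal part and with $\zeta = \nabla^T f$, where $f$ is a difference of
semiconcave functions that are constant outside compact sets. Such a $\nu$ is
concentrated on $\bigcup_x Z_x$, provided that $R$ is large enough. Take $K$,
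$t$ and $\psi$ from Proposition \ref{global}. Let ${\mathcal G}$ be the closed
set of geodesics $\gamma : [0,t] \to X$ for which $\gamma(t)$ minimizes
$\frac{1}{2t} d^2_{\gamma(0)} - \psi$. Since $\psi$ is $6R$-Lipschitz, each point
of $X$ is the origin of an element of ${\mathcal G}$, and all elements have
speed at most $12R$. For $\nu$-almost all $v$, select measurably some
$\gamma_v \in {\mathcal G}$ starting at $\pi(v)$, with
$|\dot\gamma_v - v| \le \epsilon$ if $\pi(v) \in K$. Let $\Pi$ be the pushforward
of $\nu$. The endpoint pairs of ${\mathcal G}$ form a $d^2$-cyclically monotone
set, so $(e_0,e_t)_*\Pi$ is optimal \cite[Theorem 5.10]{Villani}. Thus
$\nu_\Pi \in \Dir_\mu$, and
\[
W_\mu^2(\nu, \nu_\Pi) \le \epsilon^2 + 2\epsilon (13R)^2.
\]
Letting $\epsilon \to 0$ completes the proof. \qed

\begin{example}
Suppose that $X$ has a boundary, and that $\mu$ is absolutely continuous with
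respect to the $(n-1)$-dimensional Hausdorff measure on $\partial X$. At a
boundary point, $T_xX$ is not Euclidean, so $\dim L_x \le n-1$. By
Proposition \ref{local}.c and exhaustion, the set where $\dim L_x \le n-2$ is
null. Hence $N_x$ is almost everywhere a half-line, and
\[
T_\mu P_2(X) = H \oplus \int_{\partial X} P_2([0,\infty)) \: d\mu.
\]
\end{example}

\subsection{Optimal transport maps} \label{submaps}

Let $U \subset X$ be open. Let $\chi : U \to \R^n$ be a bi-Lipschitz embedding
whose components are locally differences of semiconcave functions. Distance
coordinates and the charts of \cite{Perelman} are of this type. A
{\em DC hypersurface} of $X$ is the preimage, under such a map, of a graph
$\{p_n = a(p') - b(p')\}$, where $a$ and $b$ are convex functions on $\R^{n-1}$.

\medskip
\noindent
{\it Proof of Corollary \ref{maps} : }
Condition (c) says that $N_x$ is a point for almost all $x$. By
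Theorem \ref{main}, this is equivalent to the following condition: for every
$\nu \in T_\mu P_2(X)$, almost all of the $\nu_x$ are delta measures.

If (c) holds then $T_\mu P_2(X) = H$, which gives (a). Any optimal plan from
$\mu$ lifts to a measure $\Pi$ on geodesics. Under $\Pi$, the velocity
$\dot\gamma$ is a function of $\gamma(0)$. As a geodesic is determined by its
initial velocity, the plan is induced by a map. Applying this to the average of
two optimal plans gives uniqueness. Thus (b) holds.

If (b) holds, and $\Pi$ defines a geodesic from $\mu$, then $\gamma(t)$ is a
function of $\gamma(0)$ for each rational $t$. Hence the elements of $\Dir_\mu$
have delta measures as fibers. This property passes to $W_\mu$-limits, so (c)
holds.

If (a) holds then for each $\nu \in T_\mu P_2(X)$, there is some $\nu'$ with
$\|\nu'\| = \|\nu\|$ and $W_\mu(\nu,\nu') = 2\|\nu\|$. Integrating against the
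coupling with fibers $\nu_x \otimes \nu'_x$, we find
\[
4\|\nu\|^2 \le \int |v - v'|^2 \le \int \left( 2|v|^2 + 2|v'|^2 \right)
= 4\|\nu\|^2.
\]
Hence $v' = -v$ almost everywhere. As the coupling is a fiberwise product,
almost all of the $\nu_x$ are delta measures, and (c) holds.

Finally, assume (c) and consider a DC hypersurface $S$, given by $\chi$, $a$ and
$b$. The convex function $\beta(p) = \max(p_n + b(p'), a(p'))$ is
nondifferentiable at each point of the graph. Locally, write
$\chi_i = \chi_i' - \chi_i''$ with $\chi_i'$ and $\chi_i''$ semiconcave, and write
$\beta$ as a supremum of affine functions with slopes bounded by $A$. Then
$A \sum_i (\chi_i' + \chi_i'') - \beta \circ \chi$ is an infimum of uniformly
semiconcave functions. Hence $\beta \circ \chi$ is locally a difference of
semiconcave functions. For almost all $x \in U$, it follows that $T_xX = \R^n$
and that $d_x\chi$ and $d_x(\beta \circ \chi) = d_{\chi(x)}\beta \circ d_x\chi$
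are linear. As $\chi$ is bi-Lipschitz, $d_x\chi$ is invertible. Then $\beta$ is
differentiable at $\chi(x)$, so $x \notin S$. Thus $\mu(S) = 0$. \qed

\subsection{An infinite-dimensional example}

The volume count used the finite dimensionality of $X$. We finish by showing
that this hypothesis cannot be dropped, even for a compact space of
nonnegative curvature.

Let $\{{\bf e}_j\}_{j \ge 1}$ be the standard basis of $\ell^2$. Put
$q = \sum_j 2^{-j} {\bf e}_j$ and
\[
X = \{ x \in \ell^2 \: : \: \langle x, q \rangle \ge 0 \text{ and }
|x_j| \le 4^{-j} \text{ for all } j \}.
\]
This is a compact convex set. For $j \ge 2$, put
$b_j = {\bf e}_j - 2^{1-j} {\bf e}_1$, which is orthogonal to $q$. Let $\mu$ be
the law of $\sum_{j \ge 2} \xi_j b_j$, where the $\xi_j$ are independent and
$\xi_j$ is uniform on $[0, \frac12 4^{-j}]$. For $\mu$-almost all $x$, we have
$\langle x,q \rangle = 0$ and $|x_j| < 4^{-j}$ for all $j$. Hence $T_xX$ is the
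half-space $\{ v : \langle v,q \rangle \ge 0 \}$.

An optimal plan from $\mu$ to a measure on $X$ is concentrated on the
subdifferential of a Lipschitz convex function on $\ell^2$. By Fubini's theorem,
at almost all $x$ this function has a two-sided derivative along every $b_j$. If
$y, y' \in X$ are two subgradients at such a point then $y - y'$ is orthogonal
to all of the $b_j$. That is, $y_j - y_j' = 2^{1-j}(y_1 - y_1')$. Since
$|y_j - y_j'| \le 2 \cdot 4^{-j}$, we must have $y = y'$. Thus every optimal plan
from $\mu$ is induced by a map, and all $W_\mu$-limits of elements of $\Dir_\mu$
have delta measures as fibers. On the other hand, in any splitting of a
half-space as $L_x \times N_x$, with $L_x$ linear, the factor $N_x$ has more than
one point. So Theorem \ref{main} fails, however the splitting is chosen.

Corollary \ref{maps} fails too, since (b) holds and (a) does not. To see this,
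put $y = \frac14 {\bf e}_1$. The geodesic from $\mu$ to $\delta_y$ has velocity
field $v(x) = y - x$, with $\langle v,q \rangle = \frac18$. The velocity field
$v'$ of any other geodesic from $\mu$ satisfies $\langle v',q \rangle \ge 0$. The
square of the distance between the two geodesics, in $T_\mu P_2(X)$, is at most
\[
\|v - v'\|^2 = 2\|v\|^2 + 2\|v'\|^2 - \|v + v'\|^2 \le
2\|v\|^2 + 2\|v'\|^2 - \frac{1}{64|q|^2}.
\]
This bound passes to the completion. Hence $v$ has no opposite in
$T_\mu P_2(X)$, which is therefore not a Hilbert space.

\end{document}
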